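\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bR}{\overline{\mathbb{R}}}
\newcommand{\Pp}{\mathbf{V}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title[Log-slowly varying tails via subadditivity]{Extremes of branching random walk with log-slowly varying tails via subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a supercritical branching random walk whose displacements have a tail of order $e^{-L(t)}$, with $L$ slowly varying. Bhattacharya, Dyszewski, Gantert and Palmowski identified the limit of its extremes as a cluster Cox process, treating the suplogarithmic and the sublogarithmic case separately. We give one short proof for both cases, based on the subadditivity of $L^3$. The suplogarithmic theorem is obtained under weaker hypotheses. The sublogarithmic theorem is obtained under a regularity condition which the original proof uses but the original statement omits. We show that the statement is false without it.
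\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A population of particles on the real line starts from a single ancestor at the origin. In every generation each particle is replaced by a random number of children, with mean $m>1$, and each child moves away from the position of its parent by an independent copy of a random variable $X$. The resulting process is a branching random walk (BRW). We are interested in the rightmost position $M_n$ in generation $n$ and in the particles close to it. \medskip

The study of $M_n$ goes back to Hammersley~\cite{Ham}, Kingman~\cite{Kin} and Biggins~\cite{Big}. Its behaviour is governed by the right tail of $X$, which we write as
\begin{equation*}
	\PP[X>t]=a(t)e^{-L(t)}, \qquad a(t)\to a>0 .
\end{equation*}
We recall what is known, going from light tails to heavy ones and leaving out technical conditions. \medskip

If $L$ grows at least linearly, then so does $M_n$, and the limits of the centred maximum and of the extremal process were found by A\"id\'ekon~\cite{Aid} and Madaule~\cite{Mad}. If $L$ is regularly varying with index in $(0,1)$, then $M_n$ grows polynomially~\cite{Gan} and the extremes converge to a cluster Cox process~\cite{DGH,DG}. If $L(t)=\alpha\log t$, then $M_n$ grows exponentially~\cite{Dur} and the limit is again a cluster Cox process~\cite{BHR}. \medskip

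Slowly varying $L$ was treated by Bhattacharya, Dyszewski, Gantert and Palmowski~\cite{BDGP}. In the suplogarithmic case, where $L(t)/\log t\to\infty$, they normalise the positions linearly. In the sublogarithmic case, where $L(t)/\log t\to0$, they first apply $L$ to the positions, as Darling~\cite{Dar} did for sums of independent variables. Their proof uses truncated exponential moments of $X$, separate deviation estimates for the two cases, several classes of exceptional particles, a stopping line and two marked point processes. More recently, Samanta and Roy~\cite{SR} used the scale $L$ for the maximum of a killed BRW with regularly varying and certain heavier tails. \medskip

The purpose of this article is a simpler proof of the results of~\cite{BDGP}. Suppose for the moment that $X\geq0$, $a(t)=1$, $L$ is continuous and $L(t)^3/t$ is decreasing. Then $L^3$ is subadditive, so that
\begin{equation}\label{eq:1:sandwich}
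	\max_{k\leq n}\eta_k\leq L(X_1+\dots+X_n)\leq\Big(\sum_{k\leq n}\eta_k^3\Big)^{1/3},
	\qquad \eta_k=L(X_k).
\end{equation}
The $\eta_k$ are standard exponential variables, whatever $L$ is. One Chernoff bound and one elementary inequality show that the two sides of~\eqref{eq:1:sandwich} differ by $o(1)$ for all particles near the front. It remains to compute the Laplace functional of the largest jumps. The two cases differ only by a final change of variables. \medskip

Several ingredients are borrowed. The comparison of a position with the largest ancestral jump is the strategy of~\cite{Dur,BHR,BDGP}, and conditioning on the tree in the Laplace functional is also done in~\cite{BDGP}. Concavity-type conditions on $L$ are classical in the study of one big jump, see~\cite{DDS}. Splitting an exponential vector into a part with small coordinates and a part with controlled $\ell^1$ norm is in the spirit of Talagrand's concentration inequality~\cite{Tal,Mau}. No result of these papers is used in our proofs. \medskip

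The article has three more sections. Section~\ref{sec:main} describes the model and states the results, including a necessary correction to the sublogarithmic theorem. Section~\ref{sec:RW} makes~\eqref{eq:1:sandwich} precise, and Section~\ref{sec:proofs} completes the proofs. We write $s\vee t=\max\{s,t\}$ and $s^+=s\vee0$, and $C$ denotes a constant that may differ between occurrences. All statements about~\cite{BDGP} refer to its arXiv version; we have not compared it with the journal version.

\section{Main results}\label{sec:main}

Let $\T$ be a Galton-Watson tree with root $\emptyset$. We write $|x|$ for the generation of $x\in\T$, $(\emptyset,x]$ for the path from the root to $x$ with the root removed, and $Z_n$ for the size of generation $n$.

\begin{assumption}\label{as:galton}
	The offspring law satisfies $m=\EE[Z_1]\in(1,\infty)$ and $\EE[Z_1\log^+Z_1]<\infty$.
\end{assumption}

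The martingale $m^{-n}Z_n$ converges almost surely to a limit $W$. The second condition serves only to make $W$ positive on survival, by the Kesten-Stigum theorem~\cite[Theorem I.10.1]{AN}. Let $\{X_y\}$ be iid copies of $X$, independent of $\T$. The position of $x$ and its largest ancestral jump are
\begin{equation*}
	V(x)=\sum_{y\in(\emptyset,x]}X_y,\qquad T(x)=\max_{y\in(\emptyset,x]}X_y .
\end{equation*}

Put $\bR=(-\infty,\infty]$, so that the sets $[-K,\infty]$ are compact. Let $\M(\bR)$ be the space of Radon measures on $\bR$ with the vague topology, and let $C_c^+(\bR)$ be the class of non-negative continuous functions with compact support. By~\cite[Proposition 3.19]{Res}, point processes $\Theta_n$ converge weakly to $\Theta$ in $\M(\bR)$, written $\Theta_n\Rightarrow\Theta$, if and only if $\EE[e^{-\Theta_n(f)}]\to\EE[e^{-\Theta(f)}]$ for all $f\in C_c^+(\bR)$. Here $\Theta(f)=\int f\,\ud\Theta$. \medskip

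To describe the limit, let $v=\sum_{l\geq0}m^{-l}\PP[Z_l>0]$ and let $\{A_k\}$ be iid with
\begin{equation*}
	\PP[A_k=j]=\frac1v\sum_{l\geq0}m^{-l}\PP[Z_l=j],\qquad j\geq1 .
\end{equation*}
Let $\{\ell_k\}$ be a Poisson process on $\RR$ with intensity $e^{-t}\ud t$. With $\{A_k\}$, $\{\ell_k\}$ and $W$ independent, define
\begin{equation}\label{eq:2:defV}
	\Pp=\sum_kA_k\delta_{\ell_k+\log(vW)},
\end{equation}
which is understood as the null measure if $W=0$. Given $W$, the shifted points form a Poisson process with intensity $vWe^{-t}\ud t$. Hence, with $\psi_f(j)=\int(1-e^{-jf(t)})e^{-t}\ud t$,
\begin{equation}\label{eq:2:laplace}
	\EE\big[e^{-\Pp(f)}\big]=\EE\Big[\exp\Big\{-W\sum_{l\geq0}m^{-l}\EE[\psi_f(Z_l)]\Big\}\Big].
\end{equation}
This is the limit process of~\cite{BDGP}. The shift is printed there as $-\log(vW)$, but the Laplace functional and the law of the maximum given there correspond to~\eqref{eq:2:defV}. \medskip

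We start with the case of linear normalisation.

\begin{assumption}\label{as:sup}
	We have $\PP[X>t]=a(t)e^{-L(t)}$, where $a(t)\to a>0$ and $L$ is a $C^2$ function with
	\begin{equation*}
		\lim_{t\to\infty}\frac{L''(t)}{L'(t)^2}=0,\qquad \lim_{t\to\infty}\frac{tL'(t)}{L(t)}=0 .
	\end{equation*}
	Moreover, $\PP[X<-t]\leq t^{-\varepsilon}$ for some $\varepsilon>0$ and all large $t$.
\end{assumption}

\begin{thm}[The suplogarithmic case]\label{thm:sup}
	Let Assumptions~\ref{as:galton} and~\ref{as:sup} hold, and put $b_n=\inf\{t\geq0:\PP[X>t]\leq m^{-n}\}$ and $a_n=1/L'(b_n)$. Then
	\begin{equation*}
		\sum_{|x|=n}\delta_{(V(x)-b_n)/a_n}\Rightarrow\Pp .
	\end{equation*}
\end{thm}

This contains~\cite[Theorem 2.2]{BDGP}, where further conditions are imposed on $L$ and $L'$, and our second limit is replaced by the stronger requirement $L(t)/(tL'(t)\sqrt{\log\log L(t)})\to\infty$. The authors of~\cite{BDGP} suspected that the iterated logarithm is not needed, and Theorem~\ref{thm:sup} confirms this.

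\begin{assumption}\label{as:sub}
	We have $X\geq0$ and $\PP[X>t]=e^{-L(t)}$ with $L$ slowly varying. Moreover, $L(t)=F(t)+o(1)$ as $t\to\infty$ for a non-decreasing function $F$ such that
	\begin{equation}\label{eq:2:reg}
		F(t+s)-F(t)\leq CF(t)\,s/t\qquad\text{for all large $t$ and $0\leq s\leq t$}.
	\end{equation}
\end{assumption}

\begin{thm}[The sublogarithmic case]\label{thm:sub}
	Under Assumptions~\ref{as:galton} and~\ref{as:sub},
	\begin{equation*}
		\sum_{|x|=n}\delta_{L(V(x))-n\log m}\Rightarrow\Pp .
	\end{equation*}
\end{thm}

Condition~\eqref{eq:2:reg} holds with $F=L$ if $t^{-\kappa}L(t)$ is eventually non-increasing for some $\kappa>0$. For smooth $L$ this just means $tL'(t)=O(L(t))$. The condition also holds, without any smoothness, whenever the tail $e^{-L}$ is slowly varying. Indeed, in that case $L(et)-L(t)\to0$, and $F(t)=\int_t^{et}L(u)u^{-1}\ud u$ satisfies $0\leq F(t)-L(t)\leq L(et)-L(t)=tF'(t)$, the last equality almost everywhere. \medskip

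In~\cite[Theorem 2.3]{BDGP} the same convergence is stated for $L(t)=o(\log t)$, which we do not need, and without~\eqref{eq:2:reg}. However, inequality~\eqref{eq:2:reg} with $F=L$ is used in the proof of~\cite[Lemma 4.7]{BDGP}, and it does not follow from slow variation. Without some such condition the statement is false. For instance, if $L(t)=\lfloor\log\log t\rfloor$ for large $t$, then the gaps between the top atoms are integers, unlike those of $\Pp$. The next result shows that continuity of $L$ is no remedy, and that the bound $tL'(t)=O(L(t))$ cannot be relaxed by any diverging factor.

\begin{prop}\label{prop:example}
	Let $\omega(t)\to\infty$ and let $\T$ be the binary tree. There is $X\geq0$ with $\PP[X>t]=e^{-L(t)}$, where $L$ is continuous, piecewise smooth and slowly varying, $L(t)=o(\log t)$, and $tL'(t)\leq\omega(t)L(t)$ for large $t$, such that the point processes in Theorem~\ref{thm:sub} have no limit in $\M(\bR)$.
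\end{prop}

As in~\cite{BDGP}, the two theorems imply that $\PP[M_n\leq b_n+a_nt]$ and $\PP[L(M_n)\leq n\log m+t]$, respectively, converge to $\EE[\exp\{-vWe^{-t}\}]$. We deduce both theorems from the following one.

\begin{thm}\label{thm:H}
	Let Assumption~\ref{as:galton} hold and let $H\colon\RR\to(0,\infty)$ be a non-decreasing function such that
	\begin{enumerate}
		\item[(H1)] $H(s+t)^3\leq H(s)^3+H(t)^3$ for all $s,t\in\RR$;
		\item[(H2)] $e^{u}\,\PP[H(X)>u]\to1$ as $u\to\infty$;
		\item[(H3)] $\EE[H(-X)^{12}]<\infty$.
	\end{enumerate}
	Then $\sum_{|x|=n}\delta_{H(V(x))-n\log m}\Rightarrow\Pp$.
\end{thm}

\section{Random walk estimates}\label{sec:RW}

We first construct the function $H$. Recall Potter's bound~\cite[Theorem 1.5.6]{BGT}: if $G$ is slowly varying and $\gamma>0$, then $G(t)\leq2(t/s)^\gamma G(s)$ for all sufficiently large $s$ and all $t\geq s$.

\begin{lem}\label{lem:H}
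	Let $F$ be eventually non-decreasing, slowly varying and satisfy~\eqref{eq:2:reg}. Suppose that $e^{F(t)}\PP[X>t]\to1$ and that $\PP[X<-t]\leq t^{-\varepsilon}$ for large $t$. If $t_0$ is large enough, then $H(t)=F(t\vee t_0)$ satisfies {\rm(H1)--(H3)}.
\end{lem}

\begin{proof}
	The function $G=F^3$ is slowly varying and satisfies~\eqref{eq:2:reg} with some constant $C_1\geq1$. Put $\delta=(2C_1)^{-2}$ and let $t\geq s\geq t_0$, with $t_0$ large. If $s/t\leq\delta$, then Potter's bound gives
	\begin{equation*}
		G(t+s)-G(t)\leq C_1G(t)s/t\leq2C_1(s/t)^{1/2}G(s)\leq G(s).
	\end{equation*}
	If $s/t>\delta$, then $G(t+s)\leq G(2s/\delta)\leq2G(s)\leq G(s)+G(t)$. So $G$ is subadditive on $[t_0,\infty)$, and (H1) follows because $(s+t)\vee t_0\leq(s\vee t_0)+(t\vee t_0)$.

	By~\eqref{eq:2:reg} the function $H$ is continuous, and it tends to infinity. For large $u$ we therefore have $\{H(X)>u\}=\{X>t_u\}$, where $t_u$ is the largest solution of $F(t_u)=u$. This gives (H2). Finally, $H(t)\leq t^{\varepsilon/13}$ for large $t$, which gives (H3).
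\end{proof}

The next lemma is deterministic. It says that a vector whose $\ell^3$ norm is nearly as large as its $\ell^1$ norm allows must have one dominant coordinate.

\begin{lem}\label{lem:norm}
	Let $h,c>0$ and $d=cn^{1/3}$. Let $\eta_1,\dots,\eta_n\geq0$, and let $\eta_j$ be the largest of them. If
	\begin{equation}\label{eq:3:budget}
		\sum_{k\leq n}(\eta_k-c)^+\leq h+c
	\end{equation}
	and $\|\eta\|_3=(\sum_k\eta_k^3)^{1/3}\geq h-c$, then $\eta_j\geq h-4d$ and $\sum_{k\neq j}\eta_k^3\leq(7d)^3$.
\end{lem}

\begin{proof}
	Put $\zeta_k=(\eta_k-c)^+$, so that $\zeta_k\leq\eta_k\leq\zeta_k+c$. By Minkowski's inequality, \eqref{eq:3:budget} and the inequality between the geometric and arithmetic means,
	\begin{equation*}
		h-c\leq\|\zeta\|_3+d\leq\big(\eta_j^2(h+c)\big)^{1/3}+d\leq\frac{2\eta_j+h+c}{3}+d .
	\end{equation*}
	Since $c\leq d$, this yields $\eta_j\geq h-4d$. Using Minkowski's inequality and~\eqref{eq:3:budget} once more,
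	\begin{equation*}
		\Big(\sum_{k\neq j}\eta_k^3\Big)^{1/3}\leq\sum_{k\neq j}\zeta_k+d\leq(h+c)-(\eta_j-c)+d\leq7d. \qedhere
	\end{equation*}
\end{proof}

Let $X_1,X_2,\dots$ be iid copies of $X$, and put $S_n=X_1+\dots+X_n$ and $N_n=\max_{k\leq n}X_k$. From now on we write
\begin{equation*}
	h_n=n\log m,\qquad r_n=h_n-\log n .
\end{equation*}

\begin{prop}\label{prop:jump}
	Assume {\rm(H1)--(H3)}. With probability $1-o(m^{-n})$, at most one $k\leq n$ satisfies $H(X_k)\geq r_n$, and
	\begin{equation}\label{eq:3:jump}
		\big|H(S_n)\vee r_n-H(N_n)\vee r_n\big|\leq Cn^{-1/4}.
	\end{equation}
\end{prop}

\begin{proof}
	Put $\eta_k=H(X_k)$, $h=h_n$ and $c=n^{1/4}$. By (H2) we have $\PP[\eta_1\geq u]\leq Ce^{-u}$ for all $u$. Hence, for $\theta=1-1/n$,
	\begin{equation*}
		\EE\big[e^{\theta(\eta_1-c)^+}\big]=1+\int_0^\infty\theta e^{\theta u}\,\PP[\eta_1>c+u]\,\ud u\leq1+Cne^{-c}.
	\end{equation*}
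	By Markov's inequality, \eqref{eq:3:budget} fails with probability at most
	\begin{equation*}
		\exp\{Cn^2e^{-c}-\theta(h+c)\}=O\big(m^{-n}e^{-\theta c}\big)=o(m^{-n}).
	\end{equation*}
	By (H3) we have $\PP[H(-X)>c]=o(n^{-3})$. So the probability that $\eta_i\geq r_n$ and $H(-X_k)>c$ for some distinct $i,k\leq n$ is at most $n^2\cdot Cnm^{-n}\cdot o(n^{-3})=o(m^{-n})$. We discard these two events and take $n$ large.

	Choose $j$ with $X_j=N_n$. If both $H(S_n)$ and $\eta_j=H(N_n)$ are below $r_n$, there is nothing to prove. Otherwise $\|\eta\|_3\geq r_n\geq h-c$, because $H(S_n)\leq\|\eta\|_3$ by (H1). Lemma~\ref{lem:norm}, with $d=n^{7/12}$, then gives
	\begin{equation*}
		\eta_j\geq h/2,\qquad \sum_{k\neq j}\eta_k^3\leq343\,n^{7/4}.
	\end{equation*}
	In particular $\eta_k<r_n$ for $k\neq j$, and (H1) yields
	\begin{equation*}
		H(S_n)^3\leq\eta_j^3+343\,n^{7/4}.
	\end{equation*}
	If $\eta_j\geq r_n$, then $H(-X_k)\leq c$ for all $k\neq j$, and (H1) applied to $X_j=S_n+\sum_{k\neq j}(-X_k)$ also yields
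	\begin{equation*}
		\eta_j^3\leq H(S_n)^3+n^{7/4}.
	\end{equation*}
	Now use $|s-\eta_j|\leq|s^3-\eta_j^3|/\eta_j^2$, valid for $s\geq0$. We obtain $H(S_n)\leq\eta_j+Cn^{-1/4}$, and also $H(S_n)\geq\eta_j-Cn^{-1/4}$ when $\eta_j\geq r_n$. This proves~\eqref{eq:3:jump}.
\end{proof}

\section{Proofs}\label{sec:proofs}

All our approximations are instances of one standard observation. We use the metric $\rho(s,t)=|\arctan s-\arctan t|$.

\begin{lem}\label{lem:perturb}
	Let $\alpha_n(x)$ and $\beta_n(x)$, $|x|=n$, be real random variables such that $\Delta_n=\max_{|x|=n}\rho(\alpha_n(x),\beta_n(x))\to0$ in probability, where $\max\emptyset=0$. If $\sum_{|x|=n}\delta_{\alpha_n(x)}\Rightarrow\Pp$, then $\sum_{|x|=n}\delta_{\beta_n(x)}\Rightarrow\Pp$.
\end{lem}

\begin{proof}
	Let $f\in C_c^+(\bR)$ vanish on $(-\infty,-K]$. It is uniformly continuous with respect to $\rho$, with modulus of continuity $w$, say. Take $g\in C_c^+(\bR)$ equal to $1$ on $[-K-1,\infty]$. If $\Delta_n<\rho(-K-1,-K)$, then
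	\begin{equation*}
		\sum_{|x|=n}\big|f(\alpha_n(x))-f(\beta_n(x))\big|\leq w(\Delta_n)\sum_{|x|=n}g(\alpha_n(x)).
	\end{equation*}
	The last sum converges in law to $\Pp(g)<\infty$, so the right-hand side tends to $0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
	Since $\EE[Z_n]=m^n$, a union bound shows that, on an event $\Omega_n$ with $\PP[\Omega_n]\to1$, the conclusion of Proposition~\ref{prop:jump} holds along the paths $(\emptyset,x]$ of all $x$ with $|x|=n$. On $\Omega_n$ we thus have
	\begin{equation*}
		\max_{|x|=n}\rho\big(H(V(x))-h_n,\,H(T(x))-h_n\big)\leq Cn^{-1/4}+2/\log n .
	\end{equation*}
	By Lemma~\ref{lem:perturb} it suffices to prove the theorem with $T(x)$ in place of $V(x)$.

	Fix $f\in C_c^+(\bR)$. For $|y|\leq n$ let $D_n(y)$ be the number of $x$ in generation $n$ with $y\in(\emptyset,x]$. For large $n$, on $\Omega_n$, each path has at most one vertex $y$ with $f(H(X_y)-h_n)\neq0$, and that vertex carries the largest jump. Therefore
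	\begin{equation*}
		\sum_{|x|=n}f\big(H(T(x))-h_n\big)=U_n\quad\text{on }\Omega_n,\qquad U_n=\sum_{1\leq|y|\leq n}D_n(y)f\big(H(X_y)-h_n\big).
	\end{equation*}
	Put $p_n(j)=\EE[1-e^{-jf(H(X)-h_n)}]$. By (H2), $m^n\PP[H(X)-h_n>t]\to e^{-t}$ for every $t$. Hence $m^np_n(j)\to\psi_f(j)$ for every $j$, and $0\leq p_n(j)\leq Cm^{-n}$ uniformly in $j$. Given $\T$, the terms of $U_n$ are independent, so
	\begin{equation}\label{eq:4:product}
		\EE\big[e^{-U_n}\,\big|\,\T\big]=\prod_{1\leq|y|\leq n}\big(1-p_n(D_n(y))\big)=e^{-(1+O(m^{-n}))\Sigma_n},
	\end{equation}
	where $\Sigma_n=\sum_{l=0}^{n-1}\sum_{|y|=n-l}p_n(D_n(y))$.

	Given the first $n-l$ generations, the variables $D_n(y)$ with $|y|=n-l$ are iid copies of $Z_l$. Consequently the $l$th inner sum differs from $Z_{n-l}\EE[p_n(Z_l)]$ by a variable with second moment at most $Cm^{n-l}m^{-2n}$. Summing over $l$, we see that up to an error of $L^2$ norm $O(m^{-n/2})$ the variable $\Sigma_n$ equals
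	\begin{equation*}
		\sum_{l=0}^{n-1}m^{-l}\,\frac{Z_{n-l}}{m^{n-l}}\,\EE[m^np_n(Z_l)] .
	\end{equation*}
	Since $\sup_km^{-k}Z_k<\infty$, this tends almost surely to $W\sum_{l\geq0}m^{-l}\EE[\psi_f(Z_l)]$ by dominated convergence. So $\Sigma_n$ has the same limit in probability. Taking expectations in~\eqref{eq:4:product}, we conclude by bounded convergence that $\EE[e^{-U_n}]$ tends to~\eqref{eq:2:laplace}.
\end{proof}

\subsection{The suplogarithmic case}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
	Put $F=L-\log a$, so that $\PP[X>t]=e^{-F(t)+o(1)}$. Since $F\to\infty$ and $F'$ is eventually non-zero, $F$ is eventually increasing. Since $tF'(t)/F(t)\to0$, it is slowly varying and $F(t)/t$ is eventually decreasing, which gives~\eqref{eq:2:reg}. Let $H$ be the function from Lemma~\ref{lem:H}.

	We have $b_n\to\infty$ and $\PP[X>b_n]\leq m^{-n}<\PP[X>t]$ for $0\leq t<b_n$. As $F$ is continuous, it follows that $H(b_n)-h_n\to0$. The function $\sigma=1/L'$ satisfies $\sigma'=-L''/(L')^2\to0$. Hence $a_n=\sigma(b_n)=o(b_n)$ and, by the mean value theorem, $\sigma(b_n+a_ns)/a_n\to1$ locally uniformly in $s$. For every $u\in\RR$ we get
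	\begin{equation*}
		\varphi_n(u):=H(b_n+a_nu)-h_n=o(1)+\int_0^u\frac{a_n\,\ud s}{\sigma(b_n+a_ns)}\longrightarrow u .
	\end{equation*}
	The functions $\varphi_n$ are non-decreasing, so $\sup_u\rho(\varphi_n(u),u)\to0$. Now apply Theorem~\ref{thm:H} and Lemma~\ref{lem:perturb} with $\beta_n(x)=(V(x)-b_n)/a_n$ and $\alpha_n(x)=\varphi_n(\beta_n(x))=H(V(x))-h_n$.
\end{proof}

\subsection{The sublogarithmic case}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
	Lemma~\ref{lem:H} applies to the function $F$ from Assumption~\ref{as:sub}. The functions $L$ and $H$ are bounded on bounded sets and $L(t)-H(t)\to0$. Hence $\sup_{t\geq0}\rho(L(t)-h_n,H(t)-h_n)\to0$, and the claim follows from Theorem~\ref{thm:H} and Lemma~\ref{lem:perturb}.
\end{proof}

It remains to construct the counterexample, in which two jumps do better than one.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
	Put $\lambda_k=k!\log2$. For $k\geq4$ choose $s_k$ inductively, with $u_k=(k-2)^ks_k$, so large that
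	\begin{equation*}
		\log s_k\geq k\lambda_k,\qquad \omega\geq k^k\text{ on }[s_k,\infty),\qquad s_{k+1}>2(u_k+s_k).
	\end{equation*}
	Let $L=0$ on $(-\infty,0]$, and let $L$ rise linearly to $\lambda_3$ on $[0,s_4]$. For $k\geq4$ put $L(t)=\lambda_{k-1}(t/s_k)^{1/k}$ on $[s_k,u_k]$. Let $L$ rise linearly from $(k-2)\lambda_{k-1}$ to $k\lambda_{k-1}=\lambda_k$ on $[u_k,u_k+s_k]$, and keep it constant on $[u_k+s_k,s_{k+1}]$.

	If $[t,2t]$ meets $[s_k,u_k+s_k]$ and $k\geq5$, then $L(2t)/L(t)\leq2^{1/k}k/(k-2)$. For all other large $t$ this ratio equals $1$. So the non-decreasing function $L$ is slowly varying. On $[s_k,s_{k+1}]$ we have $L(t)\leq\lambda_k\leq k^{-1}\log t$, and $tL'(t)/L(t)\leq k^k\leq\omega(t)$ wherever the derivative exists.

	Take $n=k!$. For each of the $2^{n-2}$ particles of generation $n-2$, fix one child and one child of that child. Their displacements exceed $s_k$ and $u_k$, respectively, with probability
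	\begin{equation*}
		e^{-\lambda_{k-1}-(k-2)\lambda_{k-1}}=2^{-n}e^{\lambda_{k-1}},
	\end{equation*}
	and these $2^{n-2}$ events are independent. Each of them produces a particle $x$ in generation $n$ with $V(x)>u_k+s_k$, so that $L(V(x))\geq\lambda_k=n\log2$. The mass of the compact set $[0,\infty]$ therefore dominates a binomial variable with mean $e^{\lambda_{k-1}}/4\to\infty$, which rules out convergence in $\M(\bR)$.
\end{proof}

\end{document}
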